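\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{remq}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\naka}{\mathfrak{M}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Hom}{Hom}
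\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Shuffle}{Shuffle}

\title{A direct proof of the shuffle formula\\ for elliptic stable envelopes of Nakajima varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Botta's formula, which writes the elliptic stable envelopes of a Nakajima variety of any quiver as shuffle products of those of two varieties with smaller framings. We read the shuffle product as a single proper pushforward and check two properties that characterize the stable envelope. Abelianization is not used. The proof also allows inputs with poles in the Chern roots, which are needed to iterate the formula, and tori that act on the edges of the quiver.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $X=\naka(v,w)$ be a Nakajima variety and $A$ its framing torus. To a chamber $\fC$ and a component $F$ of $X^A$, Aganagic and Okounkov \cite{AO} attach a map $\Stab_\fC(F)$ from the equivariant elliptic cohomology of $F$ to that of $X$. It depends on K\"ahler parameters $z$, and comparing different chambers produces dynamical $R$-matrices. For cotangent bundles of Grassmannians, Felder, Rim\'anyi and Varchenko \cite{FRV} built these maps by a shuffle product. Botta \cite{B1} extended this to all quivers.

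\begin{thm*}[\ref{main}]
Order the weight lines of the framing $W$ according to $\fC$, and cut the list at any place, so that $W=W'\oplus W''$. Then $F=F'\times F''\subset\naka(v',w')\times\naka(v'',w'')$ for some decomposition $v=v'+v''$, and
\[
\Stab_\fC(F)=\Shuffle\left\{\frac{\Theta(\sN)\,\tau(-h\delta)^*\big(\Stab_{\fC'}(F')\boxtimes\Stab_{\fC''}(F'')\big)^{lift}}{\Theta(\fN^\vee)\,\Theta(h^{-1}\fN^\vee)}\right\}\Bigg|_{z'=z''=z}.
\]
\end{thm*}

Here $\sN$ and $\fN$ are tautological bundles, $\Theta$ is the elliptic Euler class, $\tau(-h\delta)$ shifts the K\"ahler parameters, and the lift is arbitrary.

The proof in \cite{B1} goes through a third variety, the symplectic reduction by a Levi subgroup, called the refinement. It constructs the stable envelopes of the refinement and compares them with those of $X$ by adapting the abelianization theorem of \cite{AO}. It then computes some of them from the two factors and matches the fixed components in the two steps.

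We work directly with the space $R$ of representations equipped with a subrepresentation of dimension $(v',w')$. The right hand side of the formula is a pushforward from $R$. It is supported on the attracting set, because an extension degenerates to a direct sum. It has the correct diagonal term, because a stable direct sum has only one such subrepresentation. These two properties determine the stable envelope, and this is the whole proof. Besides the formal properties of elliptic cohomology, it uses only the three general facts listed in Section \ref{sec:stab}.

The correspondence $R$ and its twist by an Euler class come from cohomological Hall algebras. Their relation to stable envelopes was established in cohomology by Botta \cite{B2} and Botta--Davison \cite{BD}, and in critical cohomology and K-theory by Cao, Okounkov, Zhou and Zhou \cite{COZZ}. These are the works closest to our argument. They extend classes to the stack by the nonabelian stable envelope. Our proof needs no particular extension and no degree estimate. Elliptic shuffle formulas were also obtained for bow varieties, by reduction to flag varieties \cite{BR}, and in affine type A, from explicit formulas \cite{KS}. The rigidity argument in Lemma \ref{rigid} is the one used for uniqueness in \cite[\S3.5]{AO} and \cite{O1}. The use of classes supported on the zero set of the moment map is taken from \cite{AOB,O2}.

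\subsection{Organization of the paper}

Section \ref{sec:def} fixes notation. Section \ref{sec:hall} describes the correspondence, Section \ref{sec:tech} shows that it computes the stable envelope, and Section \ref{sec:formula} rewrites the result as a shuffle product. The proof of the theorem ends there. The remaining sections discuss iteration and examples, and the appendix shows that lifts with poles always exist.

\section{Definitions and notation}\label{sec:def}

\subsection{Nakajima varieties}

Fix a quiver with vertex set $I$, possibly with loops and multiple edges, and $I$-graded spaces $V,W$ of dimensions $v,w$. Put
\[
\Rep=\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_i\Hom(V_i,W_i),\qquad M=\Rep\oplus h^{-1}\Rep^\vee,\qquad G=\prod_i\GL(V_i),
\]
and let $\mu:M\to h^{-1}\g$ be the moment map. Let $A_w$ be a maximal torus of $\prod\GL(W_i)$ and $B$ the torus scaling the edges. We fix any tori
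\[
A_w\subset A\subset A_w\times B,\qquad A\times\C^\times_h\subset T\subset A_w\times B\times\C_h^\times .
\]
The theorem of \cite{B1} is the case $A=A_w$.

Let $\theta\in\mathbb Z^I$ be generic, so that semistable points of $M$ are stable. A point $x$ is stable if every graded subspace $S\subset V$ preserved by its edge maps satisfies
\begin{equation}\label{king}
\begin{aligned}
\theta\cdot\dim S&<0&&\text{if $S\neq0$ and $S$ maps to zero in $W$},\\
\theta\cdot\dim S&<\theta\cdot v&&\text{if $S\ne V$ and $S$ contains the image of $W$};
\end{aligned}
\end{equation}
see \cite{Gi}. On the stable locus $M^s$ the group $G$ acts freely and $\mu$ is a submersion. Hence
\[
i:X=\naka(v,w)=(\mu^{-1}(0)\cap M^s)/G\hookrightarrow Y=M^s/G
\]
is a closed embedding of smooth varieties with normal bundle $h^{-1}\g$. We use the same symbol for a representation and the associated bundle.

For a cocharacter $\sigma$ of $A$, let $X^+$ be the set of $x\in X$ for which $\lim_{t\to0}\sigma(t)x$ exists. Since $X$ is projective over the affine variety $\mu^{-1}(0)/\!/G$, the existence of the limit can be tested there, and $X^+$ is closed. It is the union of the affine bundles $\rho:\Att(Z_k)\to Z_k$ over the components of $X^\sigma$. We number these so that every $X_k^+=\bigcup_{l\le k}\Att(Z_l)$ is closed \cite[\S3.2]{MO}.

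\subsection{Elliptic cohomology with supports}

Let $E=\C^\times/q^{\mathbb Z}$, let $\vartheta$ be its odd theta function, and put $\phi(x,y)=\vartheta(xy)/(\vartheta(x)\vartheta(y))$. The base is $\sB=E_T\times E^I$, with K\"ahler parameters $z\in E^I$. All morphisms of sheaves on $\sB$ are defined over some nonempty $E_A$-invariant open set, and identities are understood on the common domain.

Let $Z$ be a closed invariant subset of a smooth $T$-variety $Y$, and $\sL$ a line bundle on $E_T(Y)\times E^I$. We write $\sL_Z(Y)$ for the elliptic cohomology of the pair $(Y,Y\setminus Z)$, twisted by $\sL$ and viewed as a sheaf on $\sB$. We omit $Z$ if $Z=Y$. We use the following standard properties; see \cite{GKV,Ga} and \cite[Appendix A]{O1}.

\begin{enumerate}
\item[(E1)] The sequence $\sL_Z(Y)\to\sL(Y)\to\sL(Y\setminus Z)$ is exact. Products intersect supports. A proper map $p:R\to Y$ of smooth varieties with normal class $N_p$ has a pushforward $p_!:(\sL\otimes\Theta(-N_p))_{p^{-1}Z}(R)\to\sL_Z(Y)$. It is functorial, satisfies the projection formula, and commutes with restriction to open sets.
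\item[(E2)] If $j:Z\hookrightarrow Y$ is smooth with normal bundle $N$, then $j_!:(\sL\otimes\Theta(-N))(Z)\to\sL_Z(Y)$ is the Thom isomorphism. If a smooth subvariety $Y_0$ meets $Z$ cleanly in $j_0:Z_0\hookrightarrow Y_0$, with normal bundle $N_0$, then
\[
(j_!\gamma)|_{Y_0}=j_{0!}\big(\Theta(N/N_0)\,\gamma|_{Z_0}\big),
\]
compatibly with supports.
\item[(E3)] An invariant section $s$ of a bundle $U$ pulls the Thom class back to a class $\Theta(U,s)$ with support in $s^{-1}(0)$. Forgetting supports gives the Euler class $\Theta(U)$. If $s$ is transverse to the zero section and $j$ is the inclusion of its zero locus, then multiplication by $\Theta(U,s)$ is $j_!j^*$.
\end{enumerate}

\subsection{Elliptic stable envelopes}\label{sec:stab}

Let $T^{1/2}X=\Rep-\g$ be the standard polarization. Put $\sS=\Theta(T^{1/2}X)\otimes\mathscr U$, where $\mathscr U$ has the automorphy of $\prod_i\phi(z_i,\det V_i)$.

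Let $Z$ be a fixed component of a subtorus of $A$, and choose a chamber for that subtorus. Write $N_Z$ for the repelling part of the normal bundle, and $T^{1/2}Z$ and $\Delta_Z$ for the fixed and attracting parts of $T^{1/2}X|_Z$. Put
\[
\sS_Z=\sS\otimes\Theta(-N_Z),\qquad\sK_Z=\sS_Z(Z).
\]
Since $T^{1/2}X-N_Z=T^{1/2}Z+\Delta_Z-h^{-1}\Delta_Z^\vee$, the bundle $\sS_Z$ has the automorphy of
\begin{equation}\label{aut}
\Theta(T^{1/2}Z)\cdot\prod_i\phi(z_i,\det V_i)\cdot\phi(h^{-1},\det\Delta_Z)\cdot\vartheta(h)^{-\rk\Delta_Z}.
\end{equation}
Up to a line bundle from the base, this is the analogue of $\sS$ for $Z$ with the K\"ahler shift $\tau(-h\det\Delta_Z)$. We need three facts.

\begin{enumerate}
\item[(S1)] The sheaves $\sL(X)$ and $\sL(Z)$ are locally free on $\sB$ \cite[\S2.3]{AO}. In particular, if the subtorus acts on a bundle $U$ over $Z$ without zero weights, multiplication by $\Theta(U)$ is injective, because it is generically invertible.
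\item[(S2)] There is a unique morphism $\Stab(Z):\sK_Z\to\sS(X)$ that vanishes off the full attracting set of $Z$ and restricts on $Z$ to multiplication by $\Theta(N_Z)$ \cite{AO,O1}.
\item[(S3)] Suppose $\sigma$ lies in the closure of $\fC$, and a component $F$ of $X^A$ lies in a component $Z$ of $X^\sigma$. Then $\Stab_\fC(F)=\Stab_\sigma(Z)\circ\Stab^Z_\fC(F)$, where the last factor is the stable envelope of $F$ in $Z$ with the shift $\tau(-h\det\Delta_Z)$. This is the triangle lemma \cite[\S3.6]{AO}.
\end{enumerate}

By \eqref{aut}, the source and target in (S2) differ from those in \cite{B1} by a common line bundle from the base. We ignore such twists. For the same reason we omit the K\"ahler parameters attached to characters of $T$.

\subsection{Off-shell stable envelopes}

The denominators in the shuffle formula can vanish on whole components of $E_T(X)$. Supports give a precise meaning to such expressions. In the next definition, the cohomology of $[M/G]$ is the $T\times G$-equivariant cohomology of $M$, pushed forward to $\sB$.

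\begin{defn}
An \emph{off-shell form} of a morphism $\Phi:\sK\to\sS(X)$ is a morphism
\[
\widehat\Phi:\sK\to\big(\sS\otimes\Theta(h^{-1}\g)\big)_{\mu^{-1}(0)}([M/G])
\]
whose restriction to $Y$ is $i_!\Phi$. After forgetting supports, its values are symmetric theta functions of the Chern roots $t$. We write them as $\Theta(h^{-1}\g)\,\Phi(t)$ and call $\Phi(t)$ an \emph{off-shell function} of $\Phi$.
\end{defn}

By (E2), $\Phi(t)$ restricts to $\Phi$ wherever $\Theta(h^{-1}\g)\ne0$ on $E_T(X)$. By (E3), a holomorphic function $f(t)$ that restricts to $\Phi$ is an off-shell function, with $\widehat\Phi=\Theta(h^{-1}\g,\mu)f$.

\section{The Hall correspondence}\label{sec:hall}

\subsection{Splittings}

Fix a chamber $\fC$ and a component $F$ of $X^A$. Given a splitting $W=W'\oplus W''$ of graded $A_w$-modules with $W'\neq0$, let $\sigma$ be the cocharacter with weight $1$ on $W'$ and $0$ on $W''$. We call the splitting \emph{compatible} if $\sigma$ lies in the closure of $\fC$. If $A=A_w$ and $\fC=\{a_1>\dots>a_m\}$, taking $W'$ to be the sum of the first $k$ weight lines gives a compatible splitting for every $k$. These are the splittings of \cite[\S6]{B1}.

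Fix a compatible splitting. By \cite[\S2.4]{MO},
\[
X^\sigma=\bigsqcup_u\naka(u,w')\times\naka(v-u,w''),
\]
and $\sigma$ has weight $u_i$ on $\det V_i$ over the piece labelled $u$. Let
\[
X_0=X'\times X''=\naka(v',w')\times\naka(v'',w'')
\]
be the piece containing $F$. Then $F=F'\times F''$, and $\fC$ induces chambers $\fC',\fC''$ for the factors.

Write $V=V'\oplus V''$ accordingly. Giving weight $1$ to $V'\oplus W'$ and weight $0$ to $V''\oplus W''$, we get decompositions into weights $-1,0,1$:
\[
M=M_-\oplus M_0\oplus M_+,\qquad\g=\fN^\vee\oplus\lev\oplus\fN,\qquad\mu=\mu_-+\mu_0+\mu_+ .
\]
Here $\fN=\bigoplus_i\Hom(V_i'',V_i')$, and $\lev$ is the Lie algebra of $L=\prod\GL(V'_i)\times\GL(V''_i)$. We put $\sN=M_-$. The repelling normal bundle of $X_0$ and the attracting part of the polarization are
\[
N=\sN-\fN^\vee-h^{-1}\fN^\vee,\qquad\Delta=\Rep_+-\fN .
\]
Write the character $\delta=\det\Delta$ of $L$ as $\prod_i(\det V_i')^{d'_i}(\det V_i'')^{d''_i}$.

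The bundle $\sS_0=\sS\otimes\Theta(-N)$ makes sense on any space carrying bundles $V'$ and $V''$. By the computation \eqref{aut}, it is the product of the bundles $\sS$ of $X'$ and $X''$ at $z'=zh^{-d'}$ and $z''=zh^{-d''}$, up to a twist from the base. We thus have a morphism
\[
\Sigma=\tau(-h\delta)^*\big(\Stab_{\fC'}(F')\boxtimes\Stab_{\fC''}(F'')\big)\big|_{z'=z''=z}:\ \sK_F\to\sS_0(X_0).
\]

\begin{remq}
Our $\sN$ is the bundle $\sN_{\hat j}$ of \cite{B1}, and the map $\pi^A$ there is the identification $F=F'\times F''$. The shift in \cite{B1} is defined by
\[
\Delta-h^{-1}\Delta^\vee=\Rep_++\Rep_-+h^{-1}\fN^\vee-\fN-\sN .
\]
Our $\Delta$ solves this equation because $\sN=\Rep_-+h^{-1}(\Rep_+)^\vee$.
\end{remq}

\subsection{The correspondence}

Let $P\subset G$ be the stabilizer of $V'$, and let $M_{\geq0}=M_0\oplus M_+$. Consider
\[
p:\ R=(M_{\ge0}\cap M^s)/P\ \overset{\iota}{\hookrightarrow}\ M^s/P\ \overset{\pi}{\longrightarrow}\ Y .
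\]
The fibre of $p$ over $x$ is the set of graded subspaces $U\subset V$ of dimension $v'$ such that $U\oplus W'$ is a subrepresentation of $x$. The map $\iota$ is a closed embedding with normal bundle $\sN$. The map $\pi$ is a bundle of products of Grassmannians with relative tangent bundle $\fN^\vee$. So $p$ is proper, $N_p=\sN-\fN^\vee$, and
\begin{equation}\label{grass}
\pi_!\,g=\Shuffle\{g/\Theta(\fN^\vee)\},
\end{equation}
where $\Shuffle$ is the sum over the $(v_i',v_i'')$-shuffles of the Chern roots at every vertex.

The projection $M^s/L\to M^s/P$ is an affine bundle. We use it to identify the cohomology of quotients by $L$ and by $P$, with $P$-invariant supports. This lets us compute with $L$-equivariant sections such as $x_-$ and $\mu_+$.

For $x=x_0+x_+\in M_{\geq0}$ we have
\begin{equation}\label{triangular}
\mu_-(x)=0,\qquad\mu_0(x)=\mu(x_0).
\end{equation}
By \eqref{king}, a direct sum is stable if and only if both summands are. So $Y_0=(M_0\cap M^s)/L$ is the product of the varieties $Y$ attached to $X'$ and $X''$. It lies in both $R$ and $Y$. It meets $X$ cleanly in $i_0:X_0\hookrightarrow Y_0$, with normal bundle $h^{-1}\lev$.

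\begin{lma}\label{geom}
\begin{enumerate}
\item[(a)] $p(R)\cap X\subset X^+$.
\item[(b)] Over an invariant neighbourhood of $Y_0$, the map $p$ is a closed embedding.
\end{enumerate}
\end{lma}

\begin{proof}
(a) Let $x=x_0+x_+$ with $\mu(x)=0$. Modulo $G$ we have $\sigma(t)x=x_0+tx_+$, which converges in $\mu^{-1}(0)/\!/G$.

(b) Let $x=x'\oplus x''\in Y_0$ and $U\in p^{-1}(x)$. The subspace $U\cap V'$ is $x'$-invariant and contains the image of $W'$. The projection $\overline U$ of $U$ to $V''$ is $x''$-invariant and maps to zero in $W''$. By \eqref{king},
\[
\theta\cdot v'=\theta\cdot\dim(U\cap V')+\theta\cdot\dim\overline U\ \le\ \theta\cdot v'+0,
\]
and equality forces $U=V'$. At this point the differential of $p$ is $M_{\ge0}/(\lev\oplus\fN)x\to M/\g x$. It is injective because $\xi\mapsto\xi x$ preserves weights. Thus the fibre over $x$ is one reduced point, and the proper map $p$ is a closed embedding over a neighbourhood of $x$. The largest open set with this property is invariant.
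\end{proof}

\section{Main technical result}\label{sec:tech}

\subsection{Two properties that determine the stable envelope}

\begin{lma}\label{rigid}
$\Stab_\fC(F)$ is the only morphism $\Psi:\sK_F\to\sS(X)$ such that
\[
\text{\rm(a)}\quad\Psi|_{X\setminus X^+}=0,\qquad\qquad\text{\rm(b)}\quad\Psi|_{X_0}=\Theta(N)\,\Sigma .
\]
\end{lma}

\begin{proof}
An exterior product of stable envelopes satisfies the two conditions of (S2) on the product. Hence (S3) gives $\Stab_\fC(F)=\Stab_\sigma(X_0)\circ\Sigma$, which satisfies (a) and (b).

Let $\Phi$ be the difference of two solutions. By (a), it vanishes off $X_k^+$ for the largest $k$. We show that if it vanishes off $X_k^+$, then it vanishes off $X_{k-1}^+$.

Put $Z=Z_k$. The inclusion $j$ of $\Att(Z)$ in $X\setminus X^+_{k-1}$ is closed. The map $j_!\rho^*$ is injective by (S1), since its restriction to $Z$ is multiplication by $\Theta(N_Z)$. By (E1) and (E2), we therefore have $\Phi=j_!\rho^*\beta$ on $X\setminus X_{k-1}^+$ for a morphism $\beta:\sK_F\to\sK_Z$. We must show that $\beta=0$.

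If $Z\subset X_0$, then $\Theta(N_Z)\beta=\Phi|_Z=0$ by (b), so $\beta=0$.

Otherwise $Z$ lies in a piece of $X^\sigma$ labelled by some $u\neq v'$. Let $C\cong E$ be an orbit of $\sigma(E)$ in $\sB$, with coordinate $a$. Since $\sigma$ acts trivially on $Z$, the part of $E_T(Z)\times E^I$ above $C$ is the product of $C$ with a finite scheme. Also $\sigma$ acts trivially on $T^{1/2}Z$. By \eqref{aut}, $\sK_Z|_C$ is then an iterated extension of copies of the degree zero line bundle with the automorphy of $\phi(z^uh^{-n},a)$, where $n$ is the $\sigma$-weight of $\det\Delta_Z$. The same holds for $\sK_F|_C$, with $\phi(z^{v'}h^{-n'},a)$ for some $n'$. For generic $z$ these two degree zero line bundles are not isomorphic, so $\beta|_C=0$. Thus $\beta$ vanishes generically, and $\beta=0$ by (S1).
\end{proof}

\subsection{Lifts}

Let $D\subset R$ be the closed subset where $\mu(x_0)=0$. Note that $D\cap Y_0=X_0$.

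\begin{defn}\label{lift}
A \emph{lift} of $\Sigma$ is a morphism $\Lambda:\sK_F\to(\sS_0\otimes\Theta(h^{-1}\lev))_D(R)$ with $\Lambda|_{Y_0}=i_{0!}\Sigma$.
\end{defn}

We shall see that this includes both the lifts of \cite{B1} and products of off-shell forms.

\begin{propn}\label{key}
For every lift $\Lambda$ we have, in the cohomology of $Y$ with supports in $X$,
\begin{equation}\label{keyeq}
i_!\Stab_\fC(F)=p_!\big(\Theta(h^{-1}\fN,\mu_+)\,\Lambda\big).
\end{equation}
\end{propn}

\begin{proof}
By \eqref{triangular}, the class $\gamma=\Theta(h^{-1}\fN,\mu_+)\Lambda$ has support in $p^{-1}(X)$. Its line bundle is
\[
\sS_0\otimes\Theta(h^{-1}\lev+h^{-1}\fN)=\sS\otimes\Theta(h^{-1}\g)\otimes\Theta(-N_p).
\]
By the Thom isomorphism, $p_!\gamma=i_!\Psi$ for a unique $\Psi:\sK_F\to\sS(X)$. We check the conditions of Lemma \ref{rigid}.

By Lemma \ref{geom}(a), the support $p^{-1}(X)$ has no points over the open set $Y\setminus X^+$. This gives (a).

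For (b), restrict $i_!\Psi=p_!\gamma$ to $Y_0$, keeping supports in $X_0$, and apply (E2) to both sides. On the left the excess bundle is $h^{-1}\g/h^{-1}\lev$. On the right it is $N_p$, by Lemma \ref{geom}(b). Since $\mu_+=0$ on $Y_0$, we get
\[
i_{0!}\big(\Theta(h^{-1}\fN^\vee)\,\Theta(h^{-1}\fN)\,\Psi|_{X_0}\big)=i_{0!}\big(\Theta(N_p)\,\Theta(h^{-1}\fN)\,\Sigma\big).
\]
Here $i_{0!}$ is the Thom isomorphism, and $\Theta(N_p)=\Theta(N)\Theta(h^{-1}\fN^\vee)$ on $X_0$. By (S1) we may cancel $\Theta(h^{-1}\fN^\vee)\Theta(h^{-1}\fN)$, which gives (b).
\end{proof}

\section{Shuffle product of stable envelopes}

\subsection{The formula}\label{sec:formula}

It remains to rewrite \eqref{keyeq} in the notation of \cite{B1}. The refinement is $X^{v',v''}=\mu_0^{-1}(0)/\!/_{\theta}L$. After the shift and the specialization $z'=z''=z$, a lift in the sense of \cite[\S5.2]{B1} is a morphism
\[
f:\sK_F\to\sS_0(X^{v',v''})\qquad\text{with}\qquad f|_{X_0}=\Sigma .
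\]
We call such an $f$ a \emph{regular lift}.

Since $\mu$ is a submersion on $M^s$, we have closed embeddings of smooth varieties
\[
\Fl=\{\mu=0\}\ \overset{j_+}{\hookrightarrow}\ \widetilde{\Fl}=\{\mu_-=\mu_0=0\}\ \overset{j_-}{\hookrightarrow}\ \{\mu_0=0\}\ \overset{\kappa}{\hookrightarrow}\ M^s/L .
\]
The third space is an open neighbourhood of $\Fl$ in $X^{v',v''}$, and we restrict $f$ to it. Up to an affine bundle, $\Fl$ is $\pi^{-1}(X)$, so $\pi_!$ takes classes on $\Fl$ to classes on $X$.

By \eqref{triangular}, the class $\Theta(\sN,x_-)f$ has support in $\widetilde{\Fl}$. It is therefore $j_{-!}b$ for a unique class $b$ on $\widetilde{\Fl}$, which we denote by $(j_{-!})^{-1}(\Theta(\sN)f)$. By (E2) we have $\Theta(h^{-1}\fN^\vee)\,b=\Theta(\sN)f$ on $\widetilde{\Fl}$. As in \cite{B1}, we also write $(j_{-!})^{-1}$ as division by $\Theta(h^{-1}\fN^\vee)$.

\begin{thm}\label{main}
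Let $\fC$ be a chamber, $F$ a component of $X^A$, and $W=W'\oplus W''$ a compatible splitting, so that $F=F'\times F''\subset X'\times X''$.
\begin{enumerate}
\item For every regular lift $f$ of $\Sigma$,
\begin{equation}\label{geomformula}
\Stab_\fC(F)=\pi_!\circ j_+^*\circ(j_{-!})^{-1}\big(\Theta(\sN)f\big),
\end{equation}
that is,
\begin{equation}\label{shuffle}
\Stab_\fC(F)=\Shuffle\left\{\frac{\Theta(\sN)\,f}{\Theta(\fN^\vee)\,\Theta(h^{-1}\fN^\vee)}\right\}.
\end{equation}
\item If instead $f=\Stab_{\fC'}(F')(t',zh^{-d'})\cdot\Stab_{\fC''}(F'')(t'',zh^{-d''})$ is a product of off-shell functions, then the right hand side of \eqref{shuffle} is an off-shell function of $\Stab_\fC(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The class $\Lambda=\iota^*\kappa_!f$ has support in $D$ by \eqref{triangular}. It is a lift by (E2), because $Y_0$ meets $\{\mu_0=0\}$ transversally in $X_0$. Applying (E3) first to $x_-$ and then to $\mu_+$, we get
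\[
\iota_!\big(\Theta(h^{-1}\fN,\mu_+)\Lambda\big)=\Theta(h^{-1}\fN,\mu_+)\,\Theta(\sN,x_-)\,\kappa_!f
=\Theta(h^{-1}\fN,\mu_+)\,\kappa_!j_{-!}b=(\kappa j_-j_+)_!\,j_+^*b .
\]
Push forward to $Y$. By Proposition \ref{key} we get $i_!\Stab_\fC(F)=i_!\pi_!j_+^*b$ with supports in $X$. Since $i_!$ is the Thom isomorphism, this is \eqref{geomformula}. Then \eqref{grass} gives \eqref{shuffle}.

(2) Let $\Lambda$ be the pullback along $M_{\ge0}\to M_0$ of the exterior product of the two shifted off-shell forms. Its restriction to $R$ is a lift. The right hand side of \eqref{keyeq} is now defined on all of $[M/G]$, because $G\times_PM_{\ge0}\to M$ is proper. It has support in $\mu^{-1}(0)$, so by Proposition \ref{key} it is an off-shell form of $\Stab_\fC(F)$. After forgetting supports it equals
\[
\Shuffle\big\{\Theta(\sN)\,\Theta(h^{-1}\fN)\,\Theta(h^{-1}\lev)\,f/\Theta(\fN^\vee)\big\}.
\]
Dividing by the symmetric function $\Theta(h^{-1}\g)=\Theta(h^{-1}\fN^\vee)\Theta(h^{-1}\lev)\Theta(h^{-1}\fN)$ gives \eqref{shuffle}.
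\end{proof}

\subsection{Inductive construction}

In part (2) the output is of the same kind as the inputs, so the formula can be iterated. Let $e_i$ be the dimension vector equal to $1$ at the vertex $i$ and $0$ elsewhere.

\begin{cor}
Let $A=A_w$. Repeated use of \eqref{shuffle} produces off-shell functions for all stable envelopes of $\naka(v,w)$ from those of the varieties $\naka(u,e_i)$.
\end{cor}

The induction can always be started. The next statement is a version with supports of the existence part of \cite[Theorem 2]{O2}. We prove it in the appendix.

\begin{propn}\label{exist}
Every morphism $\Phi:\sK\to\sS(X)$ has an off-shell form. In particular, lifts in the sense of Definition \ref{lift} always exist.
\end{propn}

\begin{remq}
If $B\subset T$, an off-shell function determines $\Phi$ without reference to supports. Indeed, $T$ then contains the dilations of $M$, so $Y^T$ is projective. The localized Poincar\'e pairings make $i_!$ adjoint to $i^*$, and $i^*$ is surjective by \cite{MN}. So $i_!$ remains injective after forgetting supports.
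\end{remq}

It is asserted in \cite[\S5.2]{B1} that lifts always exist locally over $\sB/E_A$. The next example shows that poles must be allowed for this to hold, which is why we included part (2).

\begin{eg}
Take the Jordan quiver with $\theta>0$, $A=A_w$, $B\subset T$, $w'=w''=1$, $v'=0$ and $v''=2$. Then $X^{v',v''}=X$, $F=\mathrm{Hilb}_2(\C^2)$ and $\Sigma$ is the identity. The two $T$-fixed points $y_1,y_2\in F$ have Chern roots $(r_1a_2,a_2)$ and $(r_2a_2,a_2)$, for distinct characters $r_1,r_2$ of $B\times\C^\times_h$. There is also a fixed point $y\in X$ with Chern roots $(a_1,a_2)$. The Chern roots embed $E_T(X)$ in $E_T\times E^{(2)}$ \cite[\S2.5]{AO}, so a class has the same value at $y$ and at $y_k$ when $a_1=r_ka_2$.

Fix generic values of all variables except $a_1$. A regular lift, restricted to $y$, would give holomorphic sections of $\sS_0|_y$ with arbitrary values at the two points $a_1=r_ka_2$. But $\sS_0|_y$ has degree one in $a_1$. So no regular lift exists.
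\end{eg}

\section{Applications}

\subsection{Grassmannians}

For $X=T^*\mathrm{Gr}(v,w)$ we have
\[
\sN=\Hom(V',W'')+h^{-1}\Hom(W',V''),\qquad\Delta=\Hom(V'',W')-\Hom(V'',V').
\]
So \eqref{shuffle} holds with $z'=zh^{v''}$ and $z''=zh^{w'-v'}$. This is the formula of \cite{FRV}, in the form given in \cite[\S7.1]{B1}.

\subsection{Instanton moduli spaces}

Take the Jordan quiver and $A=A_w\times B$. In a chamber where $a_j/a_{j+1}\gg b$ for all $j$, the first $k$ framing lines give a compatible splitting. So Theorem \ref{main} applies directly.

The proofs are unchanged if $\Rep$ is replaced in the polarization by any other choice of one arrow from each dual pair. For $T^{1/2}X=\Hom(W,V)+(r-1)\End(V)$, where $r$ is the weight of one loop, we get $\delta=(\det V')^{w''}$. So $z'=zh^{-w''}$ and $z''=z$, as in \cite[\S7.2]{B1}.

\section*{Appendix: Proof of Proposition \ref{exist}}

We combine the auxiliary framing of \cite[\S2.1]{AOB} with the induction of \cite{O1,O2}. It suffices to treat the identity of $\sS(X)$. A small perturbation of $\theta$ does not change $M^s$, so we may assume that $\theta\cdot u\ne0$ for all dimension vectors $0\neq u\le v$.

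\medskip\noindent\textbf{Step 1.}
Let $X^\flat=\naka(v,w+v)$, with framing $W\oplus V^\flat$, where $V^\flat$ is a copy of $V$. The group $T\times G$ acts on $X^\flat$, with $G$ acting on $V^\flat$. Of the two new arrows at a vertex $i$, let $\varphi_i$ be $V_i\to V_i^\flat$ if $\theta_i>0$ and $V_i^\flat\to V_i$ otherwise. Let $\psi_i$ be the opposite arrow. We give $\varphi$ the trivial $T$-weight and $\psi$ the weight $h^{-1}$. Let $\nu_i\in\End(V_i^\flat)$ be the composite of the two arrows. Put $\sS^\flat=\sS\otimes\Theta(H)$, where $H$ is the bundle in which $\psi$ takes values. This is the analogue of $\sS$ for a polarization of $X^\flat$.

By \eqref{king}, every representation with invertible $\varphi$ is stable. Setting $\varphi=1$ and solving the moment map equation for $\psi$ identifies this open subset of $X^\flat$ with $M$, equivariantly for $T\times G$. On it we have $\nu_i=\pm\mu_i$ and $H=h^{-1}\g$.

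Let $\lambda$ be the central cocharacter of $G$ that scales $\varphi$ with weight one. Then $X=\{\varphi=\psi=0\}$ is open and closed in $(X^\flat)^\lambda$, and $\Att(X)=\{\psi=0,\ x\in M^s\}$. Let $Z_1,\dots,Z_r$ be the fixed components strictly below $X$ in the attraction order. Number them so that every $O_k=X^\flat\setminus\bigcup_{l\le k}\Att(Z_l)$ is open. Consider the closed set
\[
D^\flat=\nu^{-1}(0)\cap\Big(\Att(X)\cup\bigcup_k\Att(Z_k)\Big).
\]
Since $D^\flat\cap O_r=\Att(X)$ has normal bundle $H$, pullback followed by the Thom isomorphism gives a morphism $\sS(X)\to\sS^\flat_{D^\flat}(O_r)$.

Suppose that it extends to $O_0=X^\flat$. We have $D^\flat\cap M\subset\mu^{-1}(0)$ and $\Att(X)\cap M=\mu^{-1}(0)\cap M^s$. So the restriction of the extension to $M$ has support in $\mu^{-1}(0)$, and by excision it equals $i_!$ on $M^s$. It is the required off-shell form.

\medskip\noindent\textbf{Step 2.}
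We extend from $O_k$ to $O_{k-1}$. Since $\nu$ is $\lambda$-invariant, $D^\flat\cap\Att(Z_k)$ is the preimage of $\nu^{-1}(0)\cap Z_k$. We get a sequence of sheaves on $E_{T\times G}\times E^I$,
\[
0\to\sF\to\sS^\flat_{D^\flat}(O_{k-1})\to\sS^\flat_{D^\flat}(O_k)\to0,\qquad\sF=\big(\sS^\flat\otimes\Theta(-N_{Z_k})\big)_{\nu^{-1}(0)}(Z_k).
\]
It is part of the long exact sequence of a triple. To see that it is short exact, note that the first map, followed by restriction to $Z_k$, is multiplication by $\Theta(N_{Z_k})$. This is injective in every degree. Indeed, the cohomology of an invariant pair in $Z_k$ is equivariant under translation by $\lambda(E)$, while $\Theta(N_{Z_k})$ does not vanish identically on any orbit.

It now suffices to show that all direct images of $\sF$ on $\sB$ vanish over a dense $E_A$-invariant open set. Let $u_i$ and $n$ be the $\lambda$-weights of $\det V_i$ and $\det\Delta_{Z_k}$ on $Z_k$. The weight of an ample line bundle is strictly monotone in the attraction order, and $V$ has weight zero on $X$. Hence $u\ne0$.

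Let $\mathrm{act}$ and $\mathrm{pr}$ be the translation and the projection $E\times(E_{T\times G}\times E^I)\to E_{T\times G}\times E^I$. By \eqref{aut},
\[
\mathrm{act}^*\sF\cong\mathrm{pr}^*\sF\otimes\mathscr P,
\]
where $\mathscr P$ has the automorphy of $\phi(z^uh^{-n},a)$, with $a\in E$. Take derived direct images on $\sB$. The left side gives that of $\sF$, tensored with $H^*(E,\mathcal O)$. The right side gives zero where $z^u\neq h^n$, since a nontrivial line bundle of degree zero on $E$ has no cohomology. This completes the proof. \qed

\end{document}
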